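\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{lopsided}{Lopsided Local Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Ex}{\mathop{\bf E\/}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\title{Packing sparse hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $k \geq 3$ there is a $c>0$ such that each $k$-uniform hypergraph on $n$ vertices with minimum codegree at least $(1-c\frac{\log q}{q^{k-1}})n$ contains every $n$-vertex $k$-uniform hypergraph in which no vertex has more than $q$ neighbors. It follows that the codegree threshold for a $K_q^k$-factor is $1-\Theta(\frac{\log q}{q^{k-1}})$. This determines the order of magnitude in the hypergraph Hajnal--Szemer\'edi problem, answering a question of Lo and Markstr\"om \cite{LM} and improving a recent bound of Delcourt, Henderson, Lesgourgues, and Postle \cite{DHLP}. The same estimate holds for powers of tight Hamilton cycles.

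These results come from a packing theorem which gains a logarithmic factor over the local lemma. Its proof adapts the partitioning method of Cooper and Mubayi \cite{CM} from colorings to bijections.
\end{abstract}

\section{Introduction}
A \emph{$k$-graph} is a hypergraph whose edges all have size $k$, and $K_q^k$ is the complete $k$-graph on $q$ vertices. For a $k$-graph $G$, let $\Delta_l(G)$ and $\delta_l(G)$ be the largest and the smallest number of edges containing a set of $l$ vertices. We call $\delta_{k-1}(G)$ the \emph{minimum codegree} of $G$. Two distinct vertices are \emph{neighbors} if some edge contains both. A \emph{$K_q^k$-factor} is a collection of disjoint copies of $K_q^k$ which covers every vertex.

Hajnal and Szemer\'edi \cite{HS} proved that if $q$ divides $n$, then a graph on $n$ vertices with minimum degree at least $(1-1/q)n$ has a $K_q$-factor. To state the corresponding problem for hypergraphs, let $\theta_k(q)$ be the infimum of all $\theta$ such that, for all large $n$ divisible by $q$, every $n$-vertex $k$-graph with minimum codegree at least $\theta n$ has a $K_q^k$-factor. Lu and Sz\'ekely \cite{LS} used the local lemma to show that $\theta_k(q) \leq 1-\Omega(1/q^{k-1})$. In the other direction, a construction of Kostochka, Mubayi, and Verstra\"ete \cite{KMV} gives hypergraphs of large codegree with no clique of size $q$ at all. Lo and Zhao \cite{LZ} showed that it has the right order for the problem of finding a single clique.

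\begin{thm}[\cite{KMV, LZ}]\label{lower}
For every $k \geq 3$ there is a $C$ such that, for each $q>k$, there are $K_q^k$-free $k$-graphs $G$ with arbitrarily many vertices and
\[
\delta_{k-1}(G) \geq \Big(1-C\frac{\log q}{q^{k-1}}\Big)|V(G)|.
\]
\end{thm}

Lo and Markstr\"om \cite[Question 1.7]{LM} asked how the threshold for a factor behaves, and in particular whether $1-\theta_3(q)$ is of the form $C/q^2$ or $C\log q/q^2$. The order of the upper bound was improved only very recently.

\begin{thm}[Delcourt, Henderson, Lesgourgues, Postle \cite{DHLP}]\label{dhlp}
For every $k \geq 3$ there is a $c>0$ such that for all $q>k$,
\[
\theta_k(q) \leq 1-c\,\frac{(\log q)^{1-\frac{1}{k-1}}}{q^{k-1}}.
\]
\end{thm}

\noindent
For $k=2$ this expression has the order given by the Hajnal--Szemer\'edi theorem, and the possibility that it is the truth for all $k$ is raised in \cite{DHLP}. We show that Theorem \ref{lower} gives the correct order instead. Our result is not restricted to factors, and it does not require $n$ to be large.

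\begin{thm}\label{embed}
For every $k \geq 3$ there is a $c>0$ such that the following holds for all $q \geq 2$ and $n \geq k$. If $G$ is a $k$-graph on $n$ vertices with
\[
\delta_{k-1}(G) \geq \Big(1-c\,\frac{\log q}{q^{k-1}}\Big)(n-k+1),
\]
then $G$ contains every $k$-graph on $n$ vertices in which each vertex has at most $q$ neighbors.
\end{thm}

Theorem \ref{embed} also applies to the hypergraph version of the P\'osa--Seymour problem. Define $\theta^*_k(q)$ in the same way as $\theta_k(q)$, but drop the divisibility condition and ask for a cyclic ordering of the vertices in which every $q$ consecutive vertices form a clique. This structure is the $(q-k+1)$th power of a tight Hamilton cycle. Pavez-Sign\'e, Sanhueza-Matamala, and Stein \cite{PSS} proved that $1-\theta^*_k(q) \geq 1/(\binom{q-1}{k-1}+\binom{q-2}{k-2})$, which has order $1/q^{k-1}$.

\begin{cor}\label{threshold}
For fixed $k \geq 3$ and all $q>k$,
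\[
\theta_k(q) = 1-\Theta\Big(\frac{\log q}{q^{k-1}}\Big)
\qquad\text{and}\qquad
\theta^*_k(q) = 1-\Theta\Big(\frac{\log q}{q^{k-1}}\Big).
\]
\end{cor}

\noindent
We do not determine the implied constants.

Two $k$-graphs $F$ and $H$ on $n$ vertices \emph{pack} if some bijection from $V(F)$ to $V(H)$ maps no edge of $F$ to an edge of $H$. Thus $G$ contains $F$ exactly when $F$ packs with the complement of $G$. The argument of Lu and Sz\'ekely \cite{LS} shows that $F$ and $H$ pack whenever $\Delta_1(F)\Delta_1(H) \leq cn^{k-1}$. We deduce Theorem \ref{embed} from the following improvement.

\begin{thm}\label{pack}
For every $k \geq 3$ there is a $c>0$ such that the following holds. Let $F$ and $H$ be $k$-graphs on $n$ vertices, and let $f>1$. If
\[
\Delta_l(F)\Delta_l(H) \leq n^{k-l}/f \quad\text{for } l=2,\dots,k-1
\]
and $\Delta_1(F)\Delta_1(H) \leq c\,n^{k-1}\log f$, then $F$ and $H$ pack.
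\end{thm}

Taking $F$ to be a disjoint union of cliques gives a coloring theorem. A vertex coloring is \emph{equitable} if no edge is monochromatic and the sizes of any two color classes differ by at most one.

\begin{cor}\label{equitable}
For every $k \geq 3$ there is a $C$ such that the following holds. Let $H$ be a $k$-graph with maximum degree $\Delta \geq 1$, let $f>1$, and suppose that $\Delta_l(H) \leq \Delta^{\frac{k-l}{k-1}}/f$ for $l=2,\dots,k-1$. Then $H$ has an equitable coloring with $t$ colors for every integer
\[
t \geq C\Big(\frac{\Delta}{\log f}\Big)^{\frac{1}{k-1}}.
\]
\end{cor}

\noindent
With no condition on the sizes of the classes, this is the theorem of Cooper and Mubayi \cite{CM}, which in turn extends the theorem of Frieze and Mubayi \cite{FM} on linear hypergraphs.

It is convenient to view a bijection as a perfect matching in $K_{n,n}$. We call the vertices on the two sides of $K_{n,n}$ \emph{rows} and \emph{columns}, and we call its edges \emph{cells}. A \emph{conflict system} is a $k$-graph $\cC$ on the set of cells, each of whose edges is a matching in $K_{n,n}$. The edges of $\cC$ are \emph{conflicts}, and a set of cells is \emph{conflict-free} if it contains no conflict. All of our results follow from the next one.

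\begin{thm}\label{matching}
For every $k \geq 3$ there is a $c>0$ such that the following holds. Let $\cC$ be a conflict system on $K_{n,n}$, and let $f>1$. If
\begin{equation}\label{sparse}
\Delta_l(\cC) \leq n^{k-l}/f \quad\text{for } l=2,\dots,k-1
\end{equation}
and $\Delta_1(\cC) \leq c\,n^{k-1}\log f$, then $K_{n,n}$ has a conflict-free perfect matching.
\end{thm}

Conflict-free matchings in much more general hosts were found by Glock, Joos, Kim, K\"uhn, and Lichev \cite{GJKKL} and by Delcourt and Postle \cite{DP}, and the latter paper also allows a logarithmic factor in the degree. Those theorems ask for $f$ to be a power of the degree of the host, and they leave some vertices uncovered. For our applications it is essential that every vertex is covered and that $f$ may stay bounded as $n$ grows.

Our strategy is that of Cooper and Mubayi \cite{CM}, whose work builds on \cite{AKS} and \cite{FM}. They split a sparse hypergraph at random into parts which have no short cycles and whose degrees are a small power of $f$. The factor $\log f$ is then gained inside each part. Their partition lemma cannot be applied to $\cC$ directly, since none of its parts need contain a perfect matching. We therefore partition the rows and columns.

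\begin{definition}
A \emph{$Q$-partition} of $K_{n,n}$ is a partition of its vertices into \emph{blocks}, where each block consists of $s$ rows and $s$ columns for some $s$ with $Q \leq s \leq 2Q$. A cell is \emph{kept} if its ends lie in the same block, and a set of cells is \emph{kept} if each of its members is.

Given a conflict system, the \emph{incidence graph} $\Gamma$ is the bipartite multigraph on the blocks and the kept conflicts in which a conflict $A$ is joined to a block $B$ once for every cell of $A$ that lies in $B$. The partition is \emph{tree-like} if $\Gamma$ has no cycle of length at most $12$, where a double edge counts as a cycle of length $2$.
\end{definition}

\begin{lemma}\label{partition}
Fix $k \geq 3$, let $f$ be sufficiently large, and let $n \geq f$ and $Q=\lfloor f^{1/(20k)} \rfloor$. Suppose that a conflict system $\cC$ on $K_{n,n}$ satisfies \eqref{sparse} and $\Delta_1(\cC) \leq \Lambda n^{k-1}$, where $1 \leq \Lambda \leq \log f$. Then there is a tree-like $Q$-partition in which every cell lies in at most $6\Lambda(242Q)^{k-1}$ kept conflicts.
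\end{lemma}

The blocks still interact with one another, and each of them must be matched perfectly. Our second lemma does this without any absorbing structure.

\begin{lemma}\label{nibble}
Fix $k \geq 3$, and let $Q$ be sufficiently large. Suppose that a conflict system on $K_{n,n}$ has a tree-like $Q$-partition in which every cell lies in at most $\frac{1}{10}(Q/32)^{k-1}\log Q$ kept conflicts. Then $K_{n,n}$ has a conflict-free perfect matching.
\end{lemma}

\subsection{Organization}
Section \ref{secthms} derives the theorems and corollaries from Lemmas \ref{partition} and \ref{nibble}. Section \ref{sectools} collects three standard tools, which are used in Section \ref{secnibble} to prove Lemma \ref{nibble}. Lemma \ref{partition} is proved in Section \ref{secpartition}.

\subsection{Notation}
Logarithms are natural. All constants, including those hidden in asymptotic notation and in the words ``sufficiently large'', depend only on $k$. We identify a subgraph $J$ of $K_{n,n}$ with its set of cells, so $|J|$ counts cells and $V(J)$ is the set of rows and columns that they cover. We write $A-x$ for $A \setminus \{x\}$.

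\section{Proof of Theorems \ref{embed}, \ref{pack}, and \ref{matching}}\label{secthms}
We begin with the bound given by the local lemma. It disposes of bounded values of $f$, and the lemma behind it is needed again in Section \ref{secpartition}.

\subsection{The local lemma for bijections}
\begin{lopsided}[\cite{ES}, see also \cite{AS}]
Let $(E_i)$ be a finite family of events, and let $\sim$ be the adjacency relation of a graph on the indices. Suppose that
\begin{itemize}
\item $\Pr[E_i \mid \bigcap_{j \in S} \overline{E_j}] \leq \Pr[E_i]$ for every $i$ and every set $S$ of non-neighbors of $i$ for which the conditioning event has positive probability, and
\item there are $\alpha_i \in [0,1)$ with $\Pr[E_i] \leq \alpha_i\prod_{j \sim i}(1-\alpha_j)$ for every $i$.
\end{itemize}
Then $\Pr[\bigcap_i \overline{E_i}]>0$.
\end{lopsided}

Let $V$ and $V'$ be disjoint sets, each divided into $r$ sides of size $n$; we only need $r=1$ and $r=2$. A \emph{placement} is an injection $g$ from a nonempty subset of $V$ to $V'$ which sends the $i$th side into the $i$th side for every $i$. Let $|g|$ be the size of its domain, and say that $g$ \emph{uses} the elements of its domain and of its image. The next lemma is essentially due to Erd\H{o}s and Spencer \cite{ES} and Lu and Sz\'ekely \cite{LS}.

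\begin{lemma}\label{bijection}
Let $\cG$ be a set of placements such that for every $z \in V \cup V'$,
\[
\sum_{g \in \cG:\ g \text{ uses } z} (11/n)^{|g|} \leq 1/2.
\]
Then some placement with domain $V$ extends no member of $\cG$.
\end{lemma}
\begin{proof}
Choose a placement $\sigma$ with domain $V$ uniformly at random, and let $E_g$ be the event that $\sigma$ extends $g$. For distinct $g,h \in \cG$, put $g \sim h$ if they use a common element.

Fix $g$ and a set $S \subset \cG-g$ of non-neighbors of $g$. Let $g'$ be any placement with the same domain as $g$, and let $I$ and $I'$ be the images of $g$ and $g'$. There is a side-preserving permutation $\rho$ of $V'$ which satisfies $\rho g=g'$, maps $I' \setminus I$ onto $I \setminus I'$, and fixes everything outside $I \cup I'$. If $\sigma$ extends $g$, then $\rho\sigma$ extends $g'$, and every $z$ outside the domain of $g$ has $\rho\sigma(z)=\sigma(z)$ or $\rho\sigma(z) \in I$. So if in addition $\sigma$ extends no member of $S$, then neither does $\rho\sigma$. Conditional on $\bigcap_{h \in S}\overline{E_h}$, the event $E_g$ is therefore no more likely than $E_{g'}$. Averaging over $g'$ gives the first condition of the Lopsided Local Lemma.

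Set $\alpha_g=(11/n)^{|g|}$. Since $g$ uses $2|g|$ elements, $\prod_{h \sim g}(1-\alpha_h) \geq 4^{-|g|}$. Also, $n(n-1)\cdots(n-j+1) \geq (n!)^{j/n} \geq (n/e)^j$ for all $j \leq n$, so $\Pr[E_g] \leq (e/n)^{|g|}$. The second condition follows because $4e<11$.
\end{proof}

\begin{prop}\label{small}
If a conflict system $\cC$ on $K_{n,n}$ has $\Delta_1(\cC) \leq n^{k-1}/(2 \cdot 11^k)$, then there is a conflict-free perfect matching.
\end{prop}
\begin{proof}
Apply Lemma \ref{bijection} with $r=1$, regarding each conflict as an injection from $k$ rows to the columns. A row or column is used by at most $n\Delta_1(\cC)$ conflicts, and $n\Delta_1(\cC)(11/n)^k \leq 1/2$.
\end{proof}

\subsection{Proof of Theorem \ref{matching}}
Let $c_0=1/(1260k \cdot 7744^{k-1})$, let $f_0$ be a sufficiently large constant, and choose $c \leq c_0$ with $c\log f_0 \leq 1/(2 \cdot 11^k)$. By Proposition \ref{small}, we may assume that $f \geq f_0$ and that $\cC$ has an edge. Then \eqref{sparse} with $l=k-1$ gives $n \geq f$.

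Apply Lemma \ref{partition} with $\Lambda=c_0\log f$. Since $\log f \leq 21k\log Q$ and $7744=242 \cdot 32$, we obtain a tree-like $Q$-partition in which every cell lies in at most
\[
6c_0(242Q)^{k-1}\log f \leq \tfrac{1}{10}(Q/32)^{k-1}\log Q
\]
kept conflicts. Lemma \ref{nibble} now provides the matching. \qed

\subsection{Proof of Theorem \ref{pack}}
Take $V(F)$ as the rows and $V(H)$ as the columns. Let $\cC$ consist of all perfect matchings between an edge of $F$ and an edge of $H$. A conflict-free perfect matching is then a packing, and
\[
\Delta_l(\cC) \leq k!\,\Delta_l(F)\Delta_l(H) \quad\text{for } l=1,\dots,k-1.
\]
Let $c$ be sufficiently small. If $f<(k!)^2$, then Proposition \ref{small} applies. Otherwise Theorem \ref{matching} applies with $\sqrt{f}$ in place of $f$. \qed

\subsection{Proof of Theorem \ref{embed} and the corollaries}
\begin{proof}[Proof of Theorem \ref{embed}]
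Let $F$ be a $k$-graph on $n$ vertices in which each vertex has at most $q$ neighbors, let $H$ be the complement of $G$, and put $\gamma=c\log q/q^{k-1}$. Then $\Delta_{k-1}(H) \leq \gamma n$, so for $1 \leq l \leq k-1$ we have
\[
\Delta_l(H) \leq \gamma n^{k-l} \qquad\text{and}\qquad \Delta_l(F) \leq q^{k-l}.
\]
Set $f=\sqrt{q}$. Then $\Delta_1(F)\Delta_1(H) \leq 2c\,n^{k-1}\log f$. If $c \leq 1$, then for $2 \leq l \leq k-1$,
\[
\Delta_l(F)\Delta_l(H) \leq \frac{\log q}{q}\,n^{k-l} \leq n^{k-l}/f.
\]
Hence, for small enough $c$, Theorem \ref{pack} shows that $F$ and $H$ pack.
\end{proof}

\begin{proof}[Proof of Corollary \ref{threshold}]
In the $(q-k+1)$th power of a tight cycle, each vertex has fewer than $2q$ neighbors. When $q$ divides its length, it contains a $K_q^k$-factor. So Theorem \ref{embed} gives
\[
\theta_k(q) \leq \theta_k^*(q) \leq 1-c\,\frac{\log(2q)}{(2q)^{k-1}}.
\]
For the lower bound, take the $k$-graphs of Theorem \ref{lower} and delete fewer than $q$ vertices from each to make its order divisible by $q$. This lowers the minimum codegree by less than $q$, so $\theta_k(q) \geq 1-C\log q/q^{k-1}$.
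\end{proof}

\noindent
Notice that this lower bound also shows that the factor $\log f$ in Theorems \ref{pack} and \ref{matching} cannot be replaced by a function of larger order.

\begin{proof}[Proof of Corollary \ref{equitable}]
Let $n=|V(H)|$. We may assume that $t<n$. Divide a set of $n$ vertices into $t$ classes of size $\lfloor n/t \rfloor$ or $\lceil n/t \rceil$, and let $F$ consist of all $k$-sets which lie inside a class. Then $\Delta_l(F) \leq (n/t)^{k-l}$, so $\Delta_1(F)\Delta_1(H) \leq C^{1-k}n^{k-1}\log f$. If $C \geq 1$, then for $2 \leq l \leq k-1$,
\[
\Delta_l(F)\Delta_l(H)
\leq \Big(\frac{\Delta}{t^{k-1}}\Big)^{\frac{k-l}{k-1}}\frac{n^{k-l}}{f}
\leq \max\{1,\log f\}\,\frac{n^{k-l}}{f}
\leq \frac{n^{k-l}}{\sqrt{f}}.
\]
For large enough $C$, Theorem \ref{pack} with $\sqrt{f}$ in place of $f$ gives a packing. The images of the $t$ classes form an equitable coloring of $H$.
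\end{proof}

\section{Standard tools}\label{sectools}
\begin{thm}[Chernoff bounds, see {\cite[Theorem 2.3]{McD}}]\label{chernoff}
Let $Z$ be a sum of independent random variables with values in $[0,b]$, and let $\mu=\Ex[Z]$. For all $\eta>0$ and $0<\delta<1$,
\[
\Pr[Z \geq \mu+\eta] \leq \exp\Big(-\frac{\eta^2}{2b(\mu+\eta/3)}\Big)
\quad\text{and}\quad
\Pr[Z \leq (1-\delta)\mu] \leq \exp\Big(-\frac{\delta^2\mu}{2b}\Big).
\]
\end{thm}

\begin{thm}[Symmetric Local Lemma, see \cite{AS}]\label{symmetric}
Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $d$ of the others. If $ep(d+1) \leq 1$, then the probability that none of them occurs is positive.
\end{thm}

The last tool is Ore's criterion for a regular spanning subgraph, combined with K\H{o}nig's edge-coloring theorem.

\begin{prop}\label{ore}
Let $K$ be a positive integer, and consider a bipartite graph with $s$ rows and $s$ columns. Suppose that there are at least $K(|S|+|S'|-s)$ edges between any set $S$ of rows and any set $S'$ of columns. Then the graph contains $K$ edge-disjoint perfect matchings.
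\end{prop}
\begin{proof}
Direct each edge from its row to its column and give it capacity $1$. Join a source to the rows, and the columns to a sink, by arcs of capacity $K$. The hypothesis says that every cut has capacity at least $Ks$. An integral maximum flow gives a $K$-regular spanning subgraph, and this splits into $K$ perfect matchings.
\end{proof}

\section{Matching the blocks}\label{secnibble}
We first describe the proof of Lemma \ref{nibble}. The blocks are distributed among a small number of rounds, and each block receives an entire perfect matching in its round. Until then, each of its cells carries a weight which bounds the probability that the cell will be chosen. When a cell becomes unusable, its weight drops to zero. When it escapes this, its weight rises by the amount that keeps the expectation fixed. Weights of this kind are due to Johansson \cite{Joh}; Martinsson \cite{Mar} uses them along a fixed order, as we do. Large girth serves to make the relevant variables independent, as in Kim \cite{Kim}.

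A typical cell does become unusable before its round. However, the cells of one block are lost independently, so the remaining weights satisfy a robust form of Hall's condition. This lets us find $K$ disjoint perfect matchings in a random sample of the block which is $K$ times denser than a perfect matching. The extra density makes failure very unlikely. Using only one of the $K$ matchings, chosen at random, ensures that the later rounds do not pay for it.

\subsection{Rounds and weights}
Throughout this section, ``cell'' and ``conflict'' mean kept cell and kept conflict. It suffices to choose a perfect matching in every block so that the union is conflict-free. Set
\[
L=\log Q, \qquad K=\lceil L^2 \rceil, \qquad T=K^k, \qquad \eta=T^{-2}, \qquad a=32/Q, \qquad b=Q^{-1/2}.
\]
By hypothesis, each cell lies in at most $a^{1-k}L/10$ conflicts. As the partition is tree-like, the cells of a conflict lie in distinct blocks, and two conflicts meet at most one common block.

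We will use two observations repeatedly. First, by Theorem \ref{chernoff}, a sum $Z$ of independent variables in $[0,b]$ with $\Ex[Z] \leq L$ satisfies
\begin{equation}\label{upper}
\Pr[Z \geq \Ex[Z]+\eta] \leq \exp\Big(-\frac{\eta^2}{3bL}\Big) \leq \exp(-Q^{1/3}).
\end{equation}
Second, $\Gamma$ has maximum degree at most $Q^{k+2}$, so at most $Q^{13(k+2)}$ blocks lie within distance $12$ of a given block. Since $K \geq \log^2 Q$, Theorem \ref{symmetric} yields the following.
\begin{itemize}
\item[$(*)$] Suppose that the blocks carry independent random variables. Suppose also that each block $B$ has a bad event of probability at most $e^{-K/2}$, determined by the variables within distance $6$ of $B$ in $\Gamma$. Then with positive probability no bad event occurs.
\end{itemize}

Each block will be assigned a \emph{round} in $\{1,\dots,T\}$, which its cells inherit. For a cell $x$, consider the conflicts $A \ni x$ in which no cell has a later round than $x$. Let $\cU(x)$ consist of those in which $x$ is the unique cell of its round, and let $\cT(x)$ consist of the others, in which $x$ is tied with another cell. We choose the rounds so that
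\begin{equation}\label{ties}
a^{k-1}|\cT(x)| \leq kL/T \quad\text{for every cell } x.
\end{equation}
To see that this is possible, assign the rounds independently and uniformly. Given the round of $x$, the events $A \in \cT(x)$ for $A \ni x$ are independent, and each has probability at most $k/T$. Thus $a^{k-1}|\cT(x)|$ has conditional expectation at most $kL/(10T)$. By \eqref{upper}, the probability that \eqref{ties} fails for some cell of a given block is at most $4Q^2\exp(-Q^{1/3})$, and so $(*)$ applies. From now on the rounds are fixed.

A \emph{rectangle} in a block with $s$ rows is the set $R$ of cells between a set $S$ of its rows and a set $S'$ of its columns, where $|S|+|S'|>s$. Its \emph{width} is $m(R)=\min\{|S|,|S'|\}$, so
\begin{equation}\label{width}
m(R) \geq |S|+|S'|-s \geq 1.
\end{equation}
The larger of $S$ and $S'$ misses fewer than $m(R)$ vertices on its side of the block. Hence a block has at most $2s^{2m} \leq Q^{3m}$ rectangles of width $m$, and summing over the rectangles of one block gives
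\begin{equation}\label{rectangles}
\sum_R e^{-Km(R)} \leq \tfrac12 e^{-K/2}.
\end{equation}

A \emph{state at time $t$}, where $0 \leq t \leq T$, consists of a set $M$ of cells and a nonnegative weight $w(x)$ for each cell $x$. The set $M$ is a union of perfect matchings, one in each block of round at most $t$. A cell of round at most $t$ has weight $1$ if it is in $M$ and weight $0$ otherwise. Cells and blocks of round greater than $t$ are \emph{pending}. Write $w(A-x)=\prod_{y \in A-x}w(y)$, and for a pending cell $x$ define
\[
X(x)=\sum_{\substack{A \in \cU(x):\\ A-x \text{ has a pending cell}}} w(A-x)
\qquad\text{and}\qquad
Y(x)=\sum_{A \in \cT(x)} w(A-x).
\]
The state is \emph{good} if $M$ is conflict-free and the following hold for every pending cell $x$ and every rectangle $R$ in a pending block.
\begin{itemize}
\item[(P1)] If $A-x \subset M$ for some $A \in \cU(x)$, then $w(x)=0$.
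\item[(P2)] $\max\{w(x),a\}\,e^{2X(x)} \leq a\,e^{L/5+2t\eta}$.
\item[(P3)] $Y(x) \leq kL/T+t\eta$.
\item[(P4)] $\sum_{y \in R} w(y) \geq (16-t\eta)\,m(R)$.
\end{itemize}
Since $t\eta \leq 1/T$, a good state satisfies
\begin{equation}\label{consequences}
w(x)e^{2X(x)} \leq b, \qquad X(x) \leq L, \qquad K^{k-1}Y(x) \leq \tfrac12, \qquad \sum_{y \in R}w(y) \geq 15m(R)
\end{equation}
for all such $x$ and $R$. In particular, no weight exceeds $1$.

\subsection{Proof of Lemma \ref{nibble}}
At time $0$, let $M=\emptyset$ and give every cell weight $a$. Then (P1) is vacuous, (P2) holds because $X(x) \leq L/10$, and (P3) is \eqref{ties}. A rectangle $R$ has at least $m(R)Q/2$ cells, which gives (P4). A good state at time $T$ proves the lemma. It is therefore enough to turn a good state $(M,w)$ at time $t<T$ into a good state $(M',w')$ at time $t+1$.

Call the cells and blocks of round $t+1$ \emph{active}, and those of later rounds \emph{late}. We use the following random procedure.
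\begin{enumerate}
\item \emph{Propose} each active cell $x$ independently with probability $Kw(x)$, which is at most $Kb<1$.
\item \emph{Accept} a proposed cell $x$ unless there is an $A \in \cT(x)$ such that every cell of $A-x$ is proposed or belongs to $M$.
\item If the accepted cells of an active block contain $K$ disjoint perfect matchings, list $K$ such matchings by a fixed rule and choose one of them, using an independent uniform index in $\{1,\dots,K\}$. Otherwise the block \emph{fails}, and nothing is chosen in it. Let $M'$ be the union of $M$ and the chosen matchings.
\item For a late cell $x$, let $\cU^*(x)$ be the set of $A \in \cU(x)$ such that the latest round in $A-x$ is $t+1$. Say that $x$ \emph{survives} if no $A \in \cU^*(x)$ has $A-x \subset M'$, and set
\[
w'(x)=\begin{cases} w(x)/\Pr[x \text{ survives}] & \text{if $x$ survives,}\\ 0 & \text{otherwise.}\end{cases}
\]
For every other cell $x$, let $w'(x)$ be the indicator of $x \in M'$.
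\end{enumerate}
The denominator in step 4 is positive, because it may happen that no cell is proposed. All of the randomness lies in independent variables $\xi_B$, where $\xi_B$ records the proposals and the index of $B$ (and is constant if $B$ is not active).

An active cell is chosen only if it is proposed, and given all the proposals, it is chosen with probability at most $1/K$. Together with step 4, this shows that
\begin{equation}\label{mean}
\Ex[w'(y)] \leq w(y) \quad\text{for every cell $y$, with equality if $y$ is late.}
\end{equation}

\begin{claim}
Let $B$ be a late block. Consider all triples $(x,A,y)$ in which $x$ is a cell of $B$, $A \in \cU(x) \cup \cT(x)$, and $y \in A-x$. The variables $w'(y)$, one for each triple, are mutually independent.
\end{claim}
\begin{proof}
The ball of radius $6$ about $B$ in $\Gamma$ is a tree, which we root at $B$. In each triple, $A$ is a child of $B$, and the block $B_y$ containing $y$ is a child of $A$. Different triples give different blocks $B_y$. So it suffices to show that $w'(y)$ is determined by the variables $\xi$ in the subtree rooted at $B_y$.

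If $y$ has round at most $t$, then $w'(y)$ is constant. If $y$ is active, then $w'(y)$ is determined by $\xi_{B_y}$ and by the proposals in those conflicts which meet $B_y$ and have no late cell. The conflict $A$ contains the late cell $x$, so all of those conflicts are children of $B_y$, as required.

Finally, suppose that $y$ is late. Then $w'(y)$ is determined by the values $w'(y')$, where $y'$ is an active cell of some $A' \in \cU^*(y)$. We have $A' \neq A$, since the round of $y$ is not later than that of $x$. So $A'$ is a child of $B_y$. It contains the late cell $y$, and the previous case shows that $w'(y')$ is determined by the blocks at depths $4$ and $6$ below $A'$.
\end{proof}

For a late cell $x$, put $X^*(x)=\sum_{A \in \cU^*(x)}w(A-x)$, so that $X^*(x) \leq X(x)$. By the Claim and \eqref{mean}, the events $A-x \subset M'$ for $A \in \cU^*(x)$ are independent, and each has probability at most $w(A-x) \leq b \leq 1/2$. Therefore
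\[
\Pr[x \text{ survives}] \geq \prod_{A \in \cU^*(x)}(1-w(A-x)) \geq e^{-2X^*(x)}.
\]
By \eqref{consequences}, every outcome of the procedure satisfies
\begin{equation}\label{growth}
w'(x) \leq w(x)e^{2X^*(x)} \leq b.
\end{equation}

Let $X'(x)$ and $Y'(x)$ be defined like $X(x)$ and $Y(x)$, with $w'$ in place of $w$ and ``late'' in place of ``pending''. The bad event of an active block is that it fails. The bad event of a late block is that one of its cells $x$ or one of its rectangles $R$ violates one of the inequalities
\begin{align}
X'(x) &\leq X(x)-X^*(x)+\eta, \label{newX}\\
Y'(x) &\leq Y(x)+\eta, \label{newY}\\
\sum_{y \in R}w'(y) &\geq (16-(t+1)\eta)\,m(R). \label{newR}
\end{align}
The remaining blocks have no bad event. By the description of the procedure and the proof of the Claim, the bad event of $B$ is determined by the variables within distance $6$ of $B$. We now bound its probability.

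\medskip\noindent
\textbf{Case 1:} $B$ is active.

\noindent
Whether a cell $x$ of $B$ is accepted depends only on the proposals at $x$ and at the cells of the conflicts in $\cT(x)$. These sets of cells are disjoint for different $x$, so the cells of $B$ are accepted independently. For $A \in \cT(x)$, the probability that every cell of $A-x$ is proposed or in $M$ is at most $K^{k-1}w(A-x)$. By \eqref{consequences},
\[
\Pr[x \text{ is accepted}] \geq Kw(x)\big(1-K^{k-1}Y(x)\big) \geq Kw(x)/2.
\]
Hence the expected number of accepted cells in a rectangle $R$ is at least $7Km(R)$. By Theorem \ref{chernoff}, there are fewer than $Km(R)$ of them with probability at most $e^{-Km(R)}$. If this happens for no rectangle, then \eqref{width} and Proposition \ref{ore} show that $B$ does not fail. By \eqref{rectangles}, the bad event has probability at most $e^{-K/2}$.

\medskip\noindent
\textbf{Case 2:} $B$ is late.

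\noindent
By the Claim, each of $X'(x)$ and $Y'(x)$ is a sum of independent terms. Every term has the weight of a late cell as a factor, so it lies in $[0,b]$ by \eqref{growth}. The factors within a term are also independent, so \eqref{mean} gives
\[
\Ex[X'(x)] \leq X(x)-X^*(x) \leq L \qquad\text{and}\qquad \Ex[Y'(x)] \leq Y(x) \leq L.
\]
By \eqref{upper}, the probability that \eqref{newX} or \eqref{newY} fails for some cell of $B$ is at most $8Q^2\exp(-Q^{1/3}) \leq \frac12e^{-K/2}$.

The variables $w'(x)$ for the cells $x$ of $B$ are functions of disjoint sets of the variables in the Claim, so they too are independent. They lie in $[0,b]$, and by \eqref{mean} and (P4), their sum over a rectangle $R$ has mean $\mu \geq (16-t\eta)m(R) \geq 15m(R)$. If \eqref{newR} fails, then this sum is less than $(1-\eta/16)\mu$. By Theorem \ref{chernoff}, that has probability at most
\[
\exp\Big(-\frac{15\eta^2m(R)}{512b}\Big) \leq e^{-Km(R)}.
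\]
Using \eqref{rectangles}, we see that the bad event again has probability at most $e^{-K/2}$.

\medskip
By $(*)$, some outcome of positive probability avoids every bad event. No block fails in this outcome, so $(M',w')$ is a state at time $t+1$. We check that it is good.

Suppose that $M'$ contains a conflict $A$. As $M$ is conflict-free, $A$ has an active cell $x$, and $A \in \cU(x) \cup \cT(x)$. If $A \in \cU(x)$, then $A-x \subset M$, so $w(x)=0$ by (P1), and $x$ was not proposed. If $A \in \cT(x)$, then $x$ was not accepted. Both contradict $x \in M'$, so $M'$ is conflict-free.

Now let $x$ be late. If $A \in \cU(x)$ and $A-x \subset M'$, then either $A-x \subset M$ and $w(x)=0$, or $x$ did not survive. In both cases $w'(x)=0$, which is (P1). By \eqref{growth} and \eqref{newX},
\[
\max\{w'(x),a\}\,e^{2X'(x)} \leq \max\{w(x),a\}\,e^{2X(x)+2\eta},
\]
which gives (P2). Finally, (P3) and (P4) follow from \eqref{newY} and \eqref{newR}. \qed

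\section{Proof of Lemma \ref{partition}}\label{secpartition}
In a random $Q$-partition, the expected number of short cycles near a given row is much less than $1$. The difficulty, which already appears in \cite{FM} and \cite{CM}, is to remove all of these cycles while also controlling the degrees, since the degree of a cell depends on a very large number of random choices. Cooper and Mubayi first reduce the degrees by repeated halving, then bound the transversal number of the surviving cycles, and finally refine their partition.

To keep the blocks balanced, we do everything in one step. In the absence of short cycles, a cell of large degree is the center of a large star of otherwise disjoint conflicts. Such stars can be counted as in Erd\H{o}s and Tetali \cite{ET}, and we forbid them one at a time, as is done for frugal colorings in \cite{HMR}. Both cycles and stars are witnessed by forests in $K_{n,n}$. Step 1 shows how to avoid a family of forests, and Step 2 chooses the family. Set
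\[
p=242Q/n.
\]

\subsection{Step 1: Avoiding forests}
\begin{lemma}\label{forests}
Let $1 \leq Q \leq n$, and let $\cJ$ be a family of nonempty forests in $K_{n,n}$. Suppose that every row or column $z$ satisfies
\[
\sum_{J \in \cJ:\ z \in V(J)} p^{|J|} \leq 1/4.
\]
Then there is a $Q$-partition in which no member of $\cJ$ is kept.
\end{lemma}
\begin{proof}
Let $V$ be the vertex set of $K_{n,n}$, and fix a $Q$-partition of a disjoint copy $V'$ of $V$; one exists because $Q \leq n$. Every placement with domain $V$ pulls it back to a $Q$-partition of $V$. For $J \in \cJ$, let $\cG_J$ be the set of placements with domain $V(J)$ which send each component of $J$ into a single block. It suffices to check that $\bigcup_J \cG_J$ satisfies the hypothesis of Lemma \ref{bijection} with $r=2$.

Let $v=|V(J)|$. Then $J$ has $v-|J|$ components, and $v \leq 2|J|$. There are at most $n$ choices for the image of one vertex in each component, and then at most $2Q$ choices for each of the other vertices. Hence
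\[
\sum_{g \in \cG_J}(11/n)^{|g|} \leq n^{v-|J|}(2Q)^{|J|}(11/n)^v \leq p^{|J|}.
\]
This verifies the hypothesis at every $z \in V$.

If $z' \in V'$, then at most $v\,n^{v-|J|-1}(2Q)^{|J|}$ members of $\cG_J$ use $z'$, as we see by first choosing the vertex sent to $z'$. So the sum at $z'$ is at most
\[
\frac1n\sum_{J \in \cJ}|V(J)|\,p^{|J|}
= \frac1n\sum_{z \in V}\ \sum_{J \in \cJ:\ z \in V(J)}p^{|J|} \leq \frac12. \qedhere
\]
\end{proof}

\subsection{Step 2: Cycles and stars}
We now assume the hypotheses of Lemma \ref{partition}. Put $\lambda=2np=484Q$. Since $f$ is large, $\lambda \geq \max\{\Lambda,k^2\}$.

A \emph{link} between cells $x$ and $y$ is a path of one, two, or three cells, defined as follows. If $x$ and $y$ are equal or share an end, the link is $\{x,y\}$. Otherwise it consists of $x$, $y$, and one of the two cells joining an end of $x$ to an end of $y$. If $x$ and $y$ lie in the same block of a partition, then so does every link between them. For a fixed cell $x$, summing over all cells $y$ and all links $P$ between $x$ and $y$ gives
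\begin{equation}\label{links}
\sum_{y,P}p^{|P|-1} \leq 1+2np+2n^2p^2 \leq \lambda^2.
\end{equation}

\begin{prop}\label{cycles}
There is a family $\cJ_1$ of nonempty forests such that every $Q$-partition which is not tree-like keeps a member of $\cJ_1$, and every row or column $z$ satisfies
\[
\sum_{J \in \cJ_1:\ z \in V(J)}p^{|J|} \leq 1/8.
\]
\end{prop}
\begin{proof}
Take any $Q$-partition which is not tree-like, and a shortest cycle in its incidence graph. Let $A_1,\dots,A_j$ be the conflicts on this cycle, in order, so that $1 \leq j \leq 6$. We build a kept forest $J$ by adding links to $A_1 \cup \dots \cup A_j$.
\begin{itemize}
\item If $j=1$, then two cells of $A_1$ lie in the same block, and we add a link between them. Since $A_1$ is a matching, $J$ is a forest with $k+1$ cells.
\item If $j=2$, then each of $A_1$ and $A_2$ meets $k$ distinct blocks, and at least two blocks are met by both. If there are fewer than $k$ common blocks, we link the two cells in each of them. If there are $k$ common blocks, we choose one in which the two cells differ, as we may since $A_1 \neq A_2$, and we link the two cells in each of the others. In either case the number $l$ of links satisfies $2 \leq l \leq k-1$, and no unlinked cell belongs to both conflicts.
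\item If $j \geq 3$, then each $A_i$ again meets $k$ distinct blocks. A shortest cycle has no chord. Moreover, a block off the cycle which met two of the $A_i$ would create a cycle of length at most $j+2<2j$. Hence the only blocks which meet more than one of the $A_i$ are the $j$ blocks on the cycle, and each of these meets exactly two. We link the two cells in each of these blocks.
\end{itemize}
In the last two cases, the part of $J$ inside any block is a path or has at most two cells, so $J$ is a forest. Let $\cJ_1$ be the family of all forests which arise in this way from some $Q$-partition.

Fix $z$. Links add no new vertices, so if $z \in V(J)$, we may number the conflicts so that $z \in V(A_1)$. We generate $J$ by a sequence of operations. The \emph{cost} of an operation is the sum, over all ways of performing it, of $p$ raised to the number of new cells. The costs are as follows.
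\begin{itemize}
\item[(a)] Choosing a conflict which covers $z$ costs at most $n\Delta_1(\cC)p^k \leq \Lambda(np)^k \leq \lambda^{k+1}$.
\item[(b)] Choosing a cell $x$ of a given conflict, a cell $y$, and a link between them costs at most $k\lambda^2 \leq \lambda^3$, by \eqref{links}.
\item[(c)] Completing one given cell to a conflict with $k-1$ new cells costs at most $\Delta_1(\cC)p^{k-1} \leq \lambda^{k+1}$.
\item[(d)] Completing $l$ given cells to a conflict with $k-l$ new cells, where $2 \leq l \leq k-1$, costs at most $\Delta_l(\cC)p^{k-l} \leq \lambda^{k+1}/f$, by \eqref{sparse}.
\end{itemize}
We always choose $A_1$ by (a). When $j=1$, the one remaining cell costs at most $k^2p \leq \lambda^2/n \leq \lambda^2/f$. When $j=2$, we choose the $l$ links by (b) and then $A_2$ by (d). When $j \geq 3$, we reach $A_2,\dots,A_{j-1}$ in turn by alternating (b) and (c). We then use (b) to choose the links from $A_{j-1}$ and from $A_1$ to $A_j$. These determine two distinct cells of $A_j$, and we finish with (d).

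By the description of $J$, every cell counted as new in these operations is indeed new. Each sequence chooses at most $6$ conflicts and at most $2k$ links, and it gains one factor $1/f$. So its total cost is at most $\lambda^{6(k+1)+6k}/f \leq \lambda^{14k}/f$. There are $k+3$ kinds of sequence, according to the value of $j$ and, when $j=2$, of $l$. Therefore
\[
\sum_{J \in \cJ_1:\ z \in V(J)}p^{|J|} \leq (k+3)\lambda^{14k}/f=O(f^{-3/10}),
\]
which is at most $1/8$ when $f$ is large.
\end{proof}

\noindent
\emph{Proof of Lemma \ref{partition}}.
Let $\mu=\Lambda(np)^{k-1}$ and $t=\lceil 6\mu \rceil$, so that $\Delta_1(\cC)p^{k-1} \leq \mu$ and $np \leq t$. A \emph{star} is a union of $t$ conflicts which have one cell in common and are otherwise vertex-disjoint in $K_{n,n}$. It is a matching with $1+t(k-1)$ cells. Let $\cJ_2$ be the family of all stars.

To specify a star which covers $z$, we choose one of its conflicts which covers $z$, then the common cell, and then the unordered set of the other $t-1$ conflicts. Thus
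\[
\sum_{J \in \cJ_2:\ z \in V(J)}p^{|J|}
\leq np\mu \cdot k \cdot \frac{\mu^{t-1}}{(t-1)!}
\leq kt^2\Big(\frac{e\mu}{t}\Big)^t
\leq kt^22^{-t} \leq \frac18,
\]
where the last inequality holds because $t \geq Q$ is large.

By Proposition \ref{cycles} and Lemma \ref{forests}, some $Q$-partition keeps no member of $\cJ_1 \cup \cJ_2$. This partition is tree-like. In particular, two kept conflicts through the same cell meet no other common block, so they are vertex-disjoint apart from that cell. Any $t$ such conflicts would form a kept star. Hence every cell lies in at most $t-1 \leq 6\mu=6\Lambda(242Q)^{k-1}$ kept conflicts. \qed

\begin{thebibliography}{99}

\bibitem{AKS} N. Alon, M. Krivelevich, and B. Sudakov, \emph{Coloring graphs with sparse neighborhoods}, J. Combin. Theory Ser. B \textbf{77} (1999), 73--82.

\bibitem{AS} N. Alon and J. Spencer, \emph{The probabilistic method}, 4th ed., Wiley, 2016.

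\bibitem{CM} J. Cooper and D. Mubayi, \emph{Coloring sparse hypergraphs}, SIAM J. Discrete Math. \textbf{30} (2016), 1165--1180.

\bibitem{DHLP} M. Delcourt, C. Henderson, T. Lesgourgues, and L. Postle, \emph{Hypergraph Hajnal--Szemer\'edi}, arXiv:2611.26513, 2026.

\bibitem{DP} M. Delcourt and L. Postle, \emph{Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings}, arXiv:2204.08981, 2022.

\bibitem{ES} P. Erd\H{o}s and J. Spencer, \emph{Lopsided Lov\'asz local lemma and Latin transversals}, Discrete Appl. Math. \textbf{30} (1991), 151--154.

\bibitem{ET} P. Erd\H{o}s and P. Tetali, \emph{Representations of integers as the sum of $k$ terms}, Random Structures Algorithms \textbf{1} (1990), 245--261.

\bibitem{FM} A. Frieze and D. Mubayi, \emph{Coloring simple hypergraphs}, J. Combin. Theory Ser. B \textbf{103} (2013), 767--794.

\bibitem{GJKKL} S. Glock, F. Joos, J. Kim, M. K\"uhn, and L. Lichev, \emph{Conflict-free hypergraph matchings}, J. Lond. Math. Soc. \textbf{109} (2024).

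\bibitem{HS} A. Hajnal and E. Szemer\'edi, \emph{Proof of a conjecture of P. Erd\H{o}s}, Combinatorial theory and its applications II, North-Holland, 1970, 601--623.

\bibitem{HMR} H. Hind, M. Molloy, and B. Reed, \emph{Colouring a graph frugally}, Combinatorica \textbf{17} (1997), 469--482.

\bibitem{Joh} A. Johansson, \emph{Asymptotic choice number for triangle free graphs}, DIMACS technical report, 1996.

\bibitem{Kim} J. H. Kim, \emph{On Brooks' theorem for sparse graphs}, Combin. Probab. Comput. \textbf{4} (1995), 97--132.

\bibitem{KMV} A. Kostochka, D. Mubayi, and J. Verstra\"ete, \emph{On independent sets in hypergraphs}, Random Structures Algorithms \textbf{44} (2014), 224--239.

\bibitem{LM} A. Lo and K. Markstr\"om, \emph{$F$-factors in hypergraphs via absorption}, Graphs Combin. \textbf{31} (2015), 679--712.

\bibitem{LZ} A. Lo and Y. Zhao, \emph{Codegree Tur\'an density of complete $r$-uniform hypergraphs}, SIAM J. Discrete Math. \textbf{32} (2018), 1154--1158.

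\bibitem{LS} L. Lu and L. Sz\'ekely, \emph{Using Lov\'asz local lemma in the space of random injections}, Electron. J. Combin. \textbf{14} (2007), R63.

\bibitem{Mar} A. Martinsson, \emph{Triangle-free $d$-degenerate graphs have small fractional chromatic number}, arXiv:2501.18238, 2025.

\bibitem{McD} C. McDiarmid, \emph{Concentration}, Probabilistic methods for algorithmic discrete mathematics, Springer, 1998, 195--248.

\bibitem{PSS} M. Pavez-Sign\'e, N. Sanhueza-Matamala, and M. Stein, \emph{Towards a hypergraph version of the P\'osa--Seymour conjecture}, Adv. Comb. (2023).

\end{thebibliography}
\end{document}
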